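\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Jacobi polynomials at imaginary time, critical lengths and oscillatory Gaussian quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the polynomials orthogonal with respect to the oscillating weight $(1-z^2)^\ga e^{ixz}$. Their ladder operators and their Toda evolution in $x$ combine into a heat equation with a maximum principle, and into a Loewner flow which carries their zeros. We use this to settle two problems in approximation theory.

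First we prove the conjecture of Carnicer, Mainar and Pe\~na that the critical length of the space spanned by $x^j\cos x$ and $x^j\sin x$, $0\le j<N$, is the first positive zero of the Bessel function $J_{N-1/2}$.

Second we show that the complex Gaussian rule for $\int_{-1}^1F(z)(1-z^2)^\ga e^{ixz}dz$, with an even number $n$ of nodes, converges geometrically and uniformly in the frequency $x\ge0$, for every $F$ analytic near the closed half-strip above $[-1,1]$. The nodes stay in a fixed rectangle, and the absolute values of the weights have sum $O(\log n)$. The rule turns out to be an exact conformal image of the classical Gauss rule.
\end{abstract}

\section{Introduction}

The Hankel determinants of a positive weight never vanish, and the zeros of its orthogonal polynomials lie in the convex hull of its support. Both facts can fail when the weight oscillates. In this paper we ask what replaces them for
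$$
(1-z^2)^\ga e^{ixz},\qquad x\ge0 .
$$
This is the time dependent Jacobi weight $(1-z)^\alpha(1+z)^\beta e^{-tz}$ of Basor, Chen and Ehrhardt \cite{BCE}, with $\alpha=\beta=\ga$ and $t=-ix$. Those authors combined ladder operators with the Toda equations to arrive at Painlev\'e V. Our aim is to use the same combination to locate zeros, for all degrees and all $x$ at once.

Up to powers of $i$, the moments are the derivatives of a solution $f$ of the Bessel type equation
\begin{equation}\label{bessel}
x(f''+f)+2(\ga+1)f'=0 ,
\end{equation}
so the determinants to be studied are
$$
D_n(x):=\det\big(f^{(j+k)}(x)\big)_{j,k=0}^{n-1},\qquad D_0:=1 .
$$
Two questions lead to them.

The first concerns the space
$$
\mathcal U_N={\rm span}\{x^j\cos x,\ x^j\sin x:\ 0\le j<N\},
$$
the kernel of $(d^2/dx^2+1)^N$. Its \emph{critical length} $\ell_N$ is the supremum of the lengths of the intervals on which every non-zero element has at most $2N-1$ zeros, counted with multiplicity. These are the intervals on which every Hermite interpolation problem has a unique solution. Write $j_{\nu,1}$ for the first positive zero of $J_\nu$. Carnicer, Mainar and Pe\~na \cite{CMP} showed that $\ell_N\le j_{N-1/2,1}$ and conjectured equality. With $f=x^{N-1/2}J_{N-1/2}$, the conjecture says that none of $D_1,\dots,D_{2N-1}$ vanishes in $(0,j_{N-1/2,1})$. The furthest result we know is that of Kounchev and Render \cite{KR}, who proved this for $D_3$.

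The second concerns the Gaussian rule
\begin{equation}\label{rule}
\int_{-1}^1F(z)(1-z^2)^\ga e^{ixz}\,dz=\sum_{j=1}^n\la_j(x)F(z_j(x))+E_n(F,x),
\end{equation}
whose complex nodes and weights make $E_n$ vanish on polynomials of degree at most $2n-1$. For $\ga=0$ it was proposed by Asheim, Dea\~no, Huybrechs and Wang \cite{ADHW} as a single method for all frequencies; see also \cite{DHI}. For odd $n$ it fails to exist at certain frequencies. Celsus, Dea\~no, Huybrechs and Iserles \cite{CDHI} proved that it always exists for even $n$, and analyzed $x\to\infty$ with $n$ fixed. Riemann--Hilbert methods describe the polynomials as $n\to\infty$ with $x/n$ fixed or in a double scaling limit \cite{D}, \cite{CS}, \cite{BCD}. As far as we know, no bound on the nodes, the weights or the error has been proved for all pairs $(n,x)$. In particular it has been open whether the rule converges uniformly in the frequency.

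The sections are arranged as follows. Section 2 fixes the notation and recalls the Toda evolution. In section 3 we derive the ladder operators and the heat equation, which controls the determinants of even order.

In section 4 we treat those of odd order, and prove the conjecture
$$
\ell_N=j_{N-1/2,1}\qquad\mbox{for every }N\ge1 .
$$

In section 5 we identify the motion of the nodes and weights as a Loewner flow driven by a Painlev\'e V transcendent. In section 6 we show that, for even $n$ and $M=n+\ga+1$,
$$
|\Re z_j|<1,\qquad 0<\Im z_j\le K\min(x/M,\,M/x)
$$
with an absolute constant $K$.

Finally, in section 7 we deduce that $\sum_j|\la_j(x)|\le C\log n$, and that
$$
|E_n(F,x)|\le\min\Big(Cq^n,\ (Cn/x)^{n+\ga+1}\Big),\qquad q<1,
$$
for all even $n$ and all $x>0$, when $F$ is analytic near $\{|\Re z|\le1,\ \Im z\ge0\}$.

\section{Preliminaries: the moment functional and its evolution}

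This section contains nothing new; compare \cite[Sec.~2]{BCE}. We use the variable $s=iz$, in which all coefficients are real. From now on a dot denotes $\partial/\partial x$ and a prime denotes $\partial/\partial s$.

Let $\ga$ be real and let $f$ be a real solution of (\ref{bessel}) on $x>0$. Define a linear functional on polynomials in $s$ by $L[s^j]=f^{(j)}(x)$, and put
$$
\si(s)=s^2+1,\qquad \eta(s)=x\si(s)+2(\ga+1)s .
$$
For every polynomial $\phi$ that does not depend on $x$,
\begin{equation}\label{pearson}
\frac{d}{dx}L[\phi]=L[s\phi],\qquad L[\si\phi'+\eta\phi]=0 .
\end{equation}
For $\phi=s^j$, the second identity is the $j$th derivative of (\ref{bessel}). We shall need two choices of $f$.

\medskip\noindent
{\bf Case A.} $\ga>-1$ and $f(x)=\int_{-1}^1(1-z^2)^\ga e^{ixz}dz$, so that
$$
L[\phi]=\int_{-1}^1\phi(iz)(1-z^2)^\ga e^{ixz}dz .
$$
{\bf Case B.} $f(x)=x^\nu J_\nu(x)$ with $\nu>0$, and $\ga=-\nu-\frac12$.
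\medskip

Fix $n\ge2$ and assume that none of $D_1,\dots,D_{n+1}$ vanishes identically. This will be checked in each case. These functions are analytic, so they are all non-zero outside a discrete set. We call such $x$ generic.

Let $\Psi_k(s,x)$ be the determinant obtained from $D_{k+1}$ by replacing its last row by $(1,s,\dots,s^k)$. It is analytic for all $x>0$. For generic $x$ the monic orthogonal polynomials are
$$
P_k=\Psi_k/D_k=s^k-p_ks^{k-1}+\cdots,\qquad k\le n+1 .
$$
For $k\le n$ we have $h_k:=L[P_k^2]=D_{k+1}/D_k$ and
\begin{gather*}
sP_k=P_{k+1}+a_kP_k+b_kP_{k-1},\\
a_k=p_{k+1}-p_k,\qquad b_k=\frac{h_k}{h_{k-1}}=\frac{D_{k+1}D_{k-1}}{D_k^2},
\end{gather*}
with $b_0P_{-1}=0$. In particular $P_n$ and $P_{n-1}$ have no common zero.

Differentiating $h_k$ gives $\dot h_k=L[sP_k^2]=a_kh_k$. Differentiating $L[P_n\phi]=0$ for $\deg\phi<n$ gives $L[\dot P_n\phi]=-L[sP_n\phi]=-b_nL[P_{n-1}\phi]$. We record the consequences, which extend by continuity.

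\begin{theorem}\label{t.toda}
Wherever $D_n\ne0$,
\begin{equation}\label{toda}
p_n=\frac{\dot D_n}{D_n},\qquad \dot P_n=-\frac{D_{n+1}\Psi_{n-1}}{D_n^2}.
\end{equation}
For generic $x$ the second equation reads $\dot P_n=-b_nP_{n-1}$.
\end{theorem}

\section{Ladder operators, a compatibility condition, and a heat equation}

For ladder operators in general see \cite{CI} and \cite{Mag}. For the present weight see \cite[Sec.~3]{BCE}, and \cite{CDHI} when $\ga=0$. Since $L$ need not come from an integrable weight, we derive them from (\ref{pearson}). Put
$$
\rho_n=p_n+xb_n,\qquad U_n=2n+2\ga+1+xa_n,\qquad c=n(n+2\ga).
$$
For generic $x$ the lowering and raising relations are
\begin{align}
\si P_n'&=(ns+\rho_n)P_n-b_n(xs+U_n)P_{n-1},\label{low}\\
\si P_{n-1}'&=-\big(x\si+(n+2\ga)s+\rho_n\big)P_{n-1}+(xs+U_{n-1})P_n.\label{raise}
\end{align}
In each of them the coefficients of $s^{n+1}$ and $s^n$ agree on the two sides. So it is enough to multiply by polynomials $\phi$ of degree less than $n$ and apply $L$, using
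$$
L[\si P_k'\phi]=-L[P_k(\si\phi'+\eta\phi)].
$$
In (\ref{low}) both sides give $0$ if $\deg\phi\le n-3$, and $-xh_n$ if $\phi=P_{n-2}$. If $\phi=P_{n-1}$, both give $-h_n(n+2\ga+1+xa_n+xa_{n-1})$. For (\ref{raise}) we need
$$
L\big[P_{n-1}\big(\si\phi'-(n-2)s\phi-\rho_n\phi\big)\big]+xL[sP_n\phi]=0 .
$$
If $\deg\phi\le n-2$, both terms vanish by orthogonality. If $\phi=s^{n-1}$, the sum is $(p_n-\rho_n)h_{n-1}+xh_n=0$.

At $s=\pm i$ the left sides of (\ref{low}) and (\ref{raise}) vanish, while $P_n$ and $P_{n-1}$ do not both vanish. The determinant of the coefficients on the right is therefore zero there. This gives the compatibility condition
\begin{equation}\label{comp}
b_n(xs+U_n)(xs+U_{n-1})=(ns+\rho_n)\big((n+2\ga)s+\rho_n\big)+(x^2b_n-c)\si ,
\end{equation}
since the two sides are quadratics with the same leading coefficient which agree at $\pm i$.

We draw three conclusions from it. First, the coefficient of $s$ gives
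$$
2(n+\ga)\rho_n=xb_n(U_n+U_{n-1})=4(n+\ga)xb_n+x^2b_n(p_{n+1}-p_{n-1}),
$$
which is (\ref{wr}) below. Second, its value at the real point
$$
s_*:=-U_n/x
$$
gives (\ref{quad}) below. Third, multiply (\ref{raise}) by $b_n(xs+U_n)$ and use (\ref{low}) and (\ref{comp}). After division by $\si$ we find
$$
b_n(xs+U_n)P_{n-1}'=\big(x\si+(n+2\ga)s+\rho_n\big)P_n'-(xns+c+xp_n)P_n .
$$
Substituting this into the $s$-derivative of (\ref{low}) leaves
$$
\si P_n''+\eta P_n'-(xns+c+n+xp_n)P_n=-xb_nP_{n-1}.
$$
Here and in (\ref{low}) we now replace $-b_nP_{n-1}$ by $\dot P_n$. By continuity we have proved the following.

\begin{theorem}\label{t.ladder}
Let $x>0$. Wherever $D_n\ne0$,
\begin{gather}
x\dot P_n=\si P_n''+\eta P_n'-(xns+c+n+xp_n)P_n,\label{heat}\\
2(n+\ga)(p_n-xb_n)D_n^2=x^2\big(\dot D_{n+1}D_{n-1}-D_{n+1}\dot D_{n-1}\big).\label{wr}
\end{gather}
Wherever $D_nD_{n+1}\ne0$,
\begin{gather}
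(xs+U_n)\dot P_n=\si P_n'-(ns+\rho_n)P_n,\label{transport}\\
\rho_n^2+\big(2(n+\ga)s_*+x\si(s_*)\big)\rho_n=c+xp_n\si(s_*).\label{quad}
\end{gather}
\end{theorem}

Equation (\ref{heat}) is a form of the quantum Painlev\'e V equation, known for Selberg type integrals \cite{Nag}. What matters here is that it is parabolic for real $s$.

By (\ref{toda}), $\Psi_n=D_nP_n$ satisfies (\ref{heat}) without the term $xp_n$, and by continuity it does so for all $x>0$. Hence $g=\si^{-n/2}\Psi_n$ satisfies
\begin{equation}\label{heatg}
x\dot g=\si g''+\big(2(n+\ga+1)s+x\si\big)g'-\frac{c}{\si}\,g .
\end{equation}
With $s=\tan\theta$, the function $g$ becomes the trigonometric polynomial $G(\theta,x)=\cos^n\theta\,\Psi_n(\tan\theta,x)$. It has $G(\pi/2,x)=D_n(x)$, and for all $\theta$
\begin{equation}\label{circle}
x\dot G=\cos^2\theta\;G_{\theta\theta}+\big((n+\ga)\sin2\theta+x\big)G_\theta-c\cos^2\theta\;G .
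\end{equation}

\begin{theorem}\label{t.pos}
Let $n$ be even. Suppose that at some $x_0>0$ we have $D_n\ne0$ and $P_n$ has no real zero. Then the same is true for every $x\ge x_0$.
\end{theorem}
\pf
The function $G$ has period $\pi$ in $\theta$, and the property in question says that $G(\cdot,x)$ has no zero. Let $\tilde G=\pm x^{|c|+1}G$, with the sign chosen so that $m:=\min_\theta\tilde G(\theta,x_0)>0$. Suppose that $\tilde G$ reaches the value $m/2$, and take the first $x>x_0$ at which it does. At the point where this happens, $\tilde G_\theta=0$, $\tilde G_{\theta\theta}\ge0$ and $\partial_x\tilde G\le0$. But (\ref{circle}) gives $x\,\partial_x\tilde G\ge\tilde G>0$ there.
\epf

\section{Hankel determinants of Bessel functions and the critical length}

In this section we are in Case B, and we write $\tau_k=(-1)^{k(k-1)/2}D_k$.

We begin with small $x$. Since $f$ is $x^{2\nu}$ times a power series with positive constant term, $x^{-2\nu}L[\phi(xs)]$ tends as $x\to0$ to a positive multiple of
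$$
L_0[\phi]=\phi(d/dy)\,y^{2\nu}\big|_{y=1}.
$$
For $m<2\nu+1$ consider the monic polynomial
$$
B_m(s)=\frac1{\Gamma(2\nu-m+1)}\int_0^\infty(s-t)^m\,t^{2\nu-m}e^{-t}\,dt .
$$
The binomial theorem gives
$$
B_m(d/dy)\,y^{2\nu}=\frac{\Gamma(2\nu+1)}{\Gamma(2\nu-m+1)}\;y^{2\nu-m}(1-y)^m .
$$
Thus $B_m$ is the $m$th orthogonal polynomial of $L_0$, and $(-1)^mL_0[B_m^2]>0$.

Let $n<2\nu+1$. It follows that $\tau_1,\dots,\tau_{n+1}$ are positive for small $x$, so sections 2 and 3 apply. It also follows that $x^nP_n(s/x)\to B_n(s)$. If $n$ is even, $B_n$ is positive on the real line, and so $P_n$ has no real zero for small $x$.

\begin{theorem}\label{t.bessel}
Let $f=x^\nu J_\nu$.
\begin{enumerate}
\item If $k$ is even and $k<2\nu+1$, then $\tau_k>0$ on $(0,\infty)$.
\item Let $k$ be odd, $3\le k<\nu+\frac32$. If $\tau_{k-2}>0$ on a bounded interval $(0,X)$, then $\tau_k>0$ on $(0,X]$.
\end{enumerate}
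Consequently $\tau_k>0$ on $(0,j_{\nu,1}]$ whenever $2\le k<\nu+\frac32$.
\end{theorem}
\pf
The first statement follows from Theorem \ref{t.pos}.

For the second put $n=k-1$. Then $n$ is even, $n+\ga<0$ and $c<0$. By Theorem \ref{t.pos}, for every $x>0$ we have $D_n\ne0$ and $P_n>0$ on the real line. Suppose that $\tau_{n+1}$ has a first positive zero $x\le X$. We work at this $x$, where
$$
b_n=0,\qquad \dot\tau_{n+1}\le0,\qquad \tau_{n-1}\ge0 .
$$
The signs relating $D_{n+1}$ to $\tau_{n+1}$ and $D_{n-1}$ to $\tau_{n-1}$ are opposite, so (\ref{wr}) becomes
$$
2(n+\ga)\,p_nD_n^2=-x^2\,\dot\tau_{n+1}\tau_{n-1}\ge0 .
$$
Hence $p_n\le0$.

Since $D_{n+1}=0$, (\ref{toda}) gives $\dot P_n=0$, and so $\dot g=p_ng$. Let $u=g/D_n=\si^{-n/2}P_n$ and $W=\si^{n+\ga+1}e^{xs}$. Then $u>0$ on the real line, and (\ref{heatg}) reads
$$
(Wu')'=\frac W\si\Big(xp_n+\frac c\si\Big)u<0 .
$$
As $s\to-\infty$ we have $Wu'\to0$, because $u'$ is rational. Therefore $u'<0$ on the whole real line. This is impossible, since $u\to1$ at both ends.

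The last assertion follows by induction from $\tau_1=f$. For even $k$, note that $2\le k<\nu+\frac32$ implies $k<2\nu+1$.
\epf

We now use P\'olya's criterion \cite{Pol}. Let $u_1,\dots,u_m$ be smooth on an open interval, and suppose that the Wronskian of $u_1,\dots,u_k$ has no zero there for each $k\le m$. Then every non-trivial combination of $u_1,\dots,u_m$ has at most $m-1$ zeros in the interval, counted with multiplicity.

\begin{theorem}\label{t.length}
For every $N\ge1$ the critical length of $\mathcal U_N$ is $j_{N-1/2,1}$.
\end{theorem}
\pf
Let $\nu=N-\frac12$. The function $f=x^\nu J_\nu$ belongs to $\mathcal U_N$. It has a zero of order exactly $2N-1$ at $0$ and another zero at $j_{\nu,1}$. This gives the bound $\ell_N\le j_{\nu,1}$ of \cite{CMP}.

For $1\le k\le2N$, the functions $f,f^{(1)},\dots,f^{(k-1)}$ form a basis of the elements of $\mathcal U_N$ that vanish to order at least $2N-k$ at $0$. Their Wronskian is $D_k$. So $D_k(x)=0$ exactly when some non-zero element vanishes to order at least $2N-k$ at $0$ and at least $k$ at $x$. In particular $D_{2N}$ never vanishes. Also $\mathcal U_N$ is invariant under the reflection which exchanges $0$ and $x$, so $D_k$ and $D_{2N-k}$ have the same positive zeros.

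By Theorem \ref{t.bessel}, $D_1,\dots,D_N$ have no zero in $(0,j_{\nu,1})$. The same then holds for $D_1,\dots,D_{2N}$, and P\'olya's criterion gives $\ell_N\ge j_{\nu,1}$.
\epf

\section{Identification of the Loewner flow}

For the rest of the paper we are in Case A, $n\ge2$ is even, and $M=n+\ga+1$. All the $D_k$ are now entire in $x$, and $D_k(0)\ne0$. At $x=0$ the zeros of $P_n$ are $i\xi_j$, where the $\xi_j$ are the classical Gauss nodes of $(1-z^2)^\ga$. No $\xi_j$ is $0$, so $P_n$ has no real zero for small $x$. By Theorem \ref{t.pos}, $D_n\ne0$ and $P_n$ has no real zero for all $x\ge0$. For $\ga=0$ this was proved in \cite{CDHI} by a different argument.

We drop the index $n$ from $P_n$, $p_n$, $\rho_n$ and $U_n$. For $x>0$, equations (\ref{heat}) and (\ref{transport}) give
\begin{equation}\label{ode}
\si P''+\eta P'-(xns+c+n+xp)P=\frac{\si P'-(ns+\rho)P}{s-s_*}.
\end{equation}
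At a zero of $D_{n+1}$ the function $U$ has a pole and $\dot P=0$. There we put $s_*=\infty$, and (\ref{ode}) holds with right side $0$.

The only non-real singular points of (\ref{ode}) are $\pm i$, with exponents $0$ and $-\ga<1$. So the zeros $s_j(x)$ of $P$ are simple and different from $\pm i$. Therefore the rule (\ref{rule}) exists for all $x\ge0$, with $z_j=-is_j$ and
\begin{equation}\label{exact}
L[\phi]=\sum_j\la_j\phi(s_j),\qquad \deg\phi\le2n-1 .
\end{equation}
Its nodes and weights are smooth in $x$. They come in pairs $(z_j,\la_j)$ and $(-\bar z_j,\bar\la_j)$, because $L$ is real.

Let $A(s)=xs+U$. By (\ref{transport}), every zero solves the same equation,
\begin{equation}\label{loewner}
\dot s=-\frac{s^2+1}{A(s)} .
\end{equation}
The right side is taken to be $0$ at the poles of $U$. It is then continuous in $(x,s)$ for $x\ge0$, $\Im s>0$, and holomorphic in $s$. It vanishes at $s=i$, and along any other solution in the upper half-plane
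$$
\frac d{dx}\log\left|\frac{s-i}{s+i}\right|=\Re\frac{-2i}{A(s)}=-\frac{2x\Im s}{|A(s)|^2}\le0 .
$$
So solutions starting in the upper half-plane exist for all $x\ge0$. They define univalent self-maps $\varphi_x$ of that half-plane which fix $i$. Up to a rotation about $i$ and a change of time, (\ref{loewner}) is the radial Loewner equation with driving point $s_*$. In the notation of \cite[Sec.~4]{BCE}, $(U-ix)/(U+ix)$ is the Painlev\'e V function $y(-ix)$.

Next we find how the weights move. Fix $x$ with $D_{n+1}(x)\ne0$. Differentiating (\ref{exact}) gives
$$
L[s\phi]=\sum_j\Big(\dot\la_j\,\phi-\la_j\frac{\si\phi'}{A}\Big)(s_j).
$$
Take $\phi=A\psi$ with $\deg\psi\le2n-2$. By (\ref{pearson}), the left side is $L[sA\psi-\eta\psi-\si\psi']$. This polynomial has degree at most $2n-1$, because $sA-\eta$ has degree at most one. So (\ref{exact}) applies to it. The terms with $\psi'$ then cancel, and the values $\psi(s_j)$ are arbitrary. Thus
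$$
\dot\la_j=\la_j\Big(s-\frac\eta A+\frac{x\si}{A^2}\Big)(s_j).
$$
On the other hand, by (\ref{loewner}),
$$
\frac d{dx}\log\Big(e^{xs_j}\si(s_j)^\ga\varphi_x'(i\xi_j)\Big)
=\Big(s-\frac{x\si+2\ga s}{A}-\Big(\frac\si A\Big)'\,\Big)(s_j),
$$
which is the same factor. With $\Phi_x(z)=-i\varphi_x(iz)$ we have obtained the following.

\begin{theorem}\label{t.flow}
Let $\ga>-1$ and let $n$ be even. The rule (\ref{rule}) exists for every $x\ge0$. There is a univalent self-map $\Phi_x$ of the half-plane $\Re z>0$, with $\Phi_x(1)=1$, such that for each $\xi_j>0$
\begin{equation}\label{weights}
z_j(x)=\Phi_x(\xi_j),\qquad
\la_j(x)=\la_j(0)\,e^{ixz_j}\left(\frac{1-z_j^2}{1-\xi_j^2}\right)^{\ga}\frac{d\Phi_x}{dz}(\xi_j).
\end{equation}
The power is continued from the value $1$ at $x=0$.
\end{theorem}

\section{Location of the nodes}

Evaluating (\ref{ode}) and (\ref{heat}) at a zero gives
\begin{equation}\label{equil}
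V_j:=\sum_{l\ne j}\frac2{s_j-s_l}+\frac{2(\ga+1)s_j}{s_j^2+1}+x=\frac1{s_j-s_*},\qquad x\dot s_j=-\si(s_j)V_j .
\end{equation}
The first relation is an equilibrium condition of Stieltjes type, with an extra charge at $s_*$; see \cite{Ism}. We shall use repeatedly that $s_*$ is real.

\begin{theorem}\label{t.nodes}
There is an absolute constant $K\ge2$ such that, for all $\ga>-1$, all even $n$ and all $x>0$,
$$
0<|\Re z_j|<1,\qquad 0<\Im z_j\le K\min\Big(\frac xM,\frac Mx\Big),
$$
and
$$
|z_j\mp1|\le\frac{KM}{x}\qquad\mbox{if }\ \pm\Re z_j>0 .
$$
\end{theorem}
\pf
Recall that $\Re z_j=\Im s_j\ne0$ and $\Im z_j=-\Re s_j$.

\medskip\noindent
{\bf Step 1: $|\Im s_j|<1$.}
Let $s_j$ have the largest imaginary part $v>0$. In $V_j$, the zero $\bar s_j$ contributes $-i/v$, and every other zero contributes a term with imaginary part at most $0$. On the other hand $\Im(s_j-s_*)^{-1}\ge-1/v$. Hence
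$$
0\le\Im\frac{s_j}{s_j^2+1}=\frac{v\,(1-|s_j|^2)}{|s_j^2+1|^2}.
$$
So $|s_j|\le1$, and $v<1$ because $s_j\ne i$.

\medskip\noindent
{\bf Step 2: $\Re s_j<0$.}
This holds for small $x>0$, since (\ref{loewner}) gives $\dot s_j(0)=-(1-\xi_j^2)/(2M-1)$. Suppose that there is a first $x>0$ at which some $\Re s_j=0$. At that time $\Re\dot s_j\ge0$. But $\Re V_j\ge x$, and $\si(s_j)>0$ by Step 1, so (\ref{equil}) gives $\Re\dot s_j<0$.

\medskip\noindent
{\bf Step 3: $|\Re s_j|\le10x/M$ for $x\le M/8$.}
Write $s_j=-\sinh w_j$ with $\Re w_j>0$ and $|\Im w_j|<\pi/2$. The second equation of (\ref{equil}) becomes
$$
x\dot w_j=x\cosh w_j-2(\ga+1)\tanh w_j-\sum_{l\ne j}\Big(\coth\frac{w_j-w_l}2+\tanh\frac{w_j+w_l}2\Big).
$$
We claim that $\Re w_j<8x/M$ for all $j$. This holds for small $x$, since $\Re w_j(0)=0$ and $|\dot w_j(0)|\le1/(2M-1)$.

Suppose that it first fails at some $x\le M/8$, with $\Re w_j=R:=8x/M\le1$. Then $\Re\dot w_j>0$. The $\coth$ terms have non-negative real part, and $\Re\tanh w\ge\tanh\Re w$ when $\Re w>0$. Since $n-1+2(\ga+1)\ge M/2$, we get the contradiction
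$$
x\Re\dot w_j\le x\cosh R-\frac M2\tanh\frac R2\le1.55\,x-0.23\,MR<0 .
$$
The claim gives $|\Re s_j|\le\sinh(8x/M)\le10x/M$.

\medskip\noindent
{\bf Step 4: a Riccati equation.}
Let $d$ be the largest value of $|s_j-i|$ among the zeros in the upper half-plane, and let
$$
\ep=\frac M{xd}.
$$
It remains to bound $\ep$ below by an absolute constant. This gives the last assertion of the theorem, and with Step 3 it gives the bound on $\Im z_j$. By continuity we may assume that $s_*$ is finite. We assume $\ep\le1$. In this step $C$ denotes absolute constants.

By (\ref{ode}), $y=P'/P$ satisfies $y'=-xy-y^2+H$, where
$$
H=-\frac{2(\ga+1)s}{\si}\,y+\frac{xns+c+n+xp}{\si}+\frac1{s-s_*}\Big(y-\frac{ns+\rho}{\si}\Big).
$$
Let $\Omega=\{\Im s\ge0,\ |s-i|\ge d/4\}$. We claim that, with an absolute constant $C_0\ge1$,
\begin{equation}\label{H}
|H|\le C_0\Big(\ep x^2+\frac x{|s-s_*|}\Big)\qquad\mbox{if }s\in\Omega\mbox{ and }|y(s)|\le x/4 .
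\end{equation}
On $\Omega$ we have $|s+i|\ge\max(1,|s|,d/4)$, and hence
\begin{equation}\label{sig}
\frac{1+d+|s|}{|\si(s)|}\le\frac{24}d .
\end{equation}
Also $|p|=|\sum_j\Re s_j|\le nd$ and $0\le c\le c+n\le2M^2\le2Mxd$. These bounds handle every term of $H$ except $\rho/(\si\cdot(s-s_*))$. For that term put $T=|s_*+i|\ge1$.

Suppose first that $T\ge2(1+d)$. Equation (\ref{transport}) at $s_*$ gives
$$
\rho=\sum_j\frac{1+s_*s_j}{s_*-s_j}.
$$
Here $|s_*-s_j|\ge T/2$ and $|1+s_*s_j|\le2T(1+d)$. So $|\rho|\le4n(1+d)$, and $|\rho/\si|\le Cx$ by (\ref{sig}).

Now suppose that $T<2(1+d)$. Equation (\ref{quad}) gives
$$
|\rho|\le2MT+xT^2+\big(c+xnd\,T^2\big)^{1/2}\le CxT(T+d).
$$
If $|s-s_*|\le T/2$, then $|\si(s)|\ge T^2/4$ and $d/4\le|s-i|\le3T/2$, so again $|\rho/\si|\le Cx$. If $|s-s_*|>T/2$, then by (\ref{sig})
$$
\frac{|\rho|}{|\si|\,|s-s_*|}\le\frac{Cx(1+d)}{|\si|}\le\frac{Cx}d\le C\ep x^2 .
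$$
This proves (\ref{H}).

\medskip\noindent
{\bf Step 5: distant zeros lie near $s_*$.}
Put $r=20C_0$. Assume, for a contradiction, that $\ep\le1/(25r)$. Then $r/x\le d/25$. Let $\mathcal D$ be the open disc with center $s_*$ and radius $3r/x$. We show that every zero $s_j$ with $\Im s_j>0$ and $|s_j-i|\ge d/2$ lies in $\mathcal D$.

Suppose that $s_j\notin\mathcal D$. Follow the horizontal ray from $\Re s=-\infty$ to $s_j+(-1+i)r/x$, and then the segment from there to $s_j$. This path stays at distance at least $r/x$ from $s_*$, and it lies in $\Omega$ by Step 2. Its unit tangent has real part at least $1/\sqrt2$. At any point of it where $|y|=x/4$, (\ref{H}) shows that the derivative of $|y|$ along the path is at most
$$
x^2\Big(-\frac1{4\sqrt2}+\frac1{16}+\frac1{10}\Big)<0 .
$$
Since $y\to0$ at infinity, $|y|<x/4$ along the whole path. But $y$ has a pole at $s_j$.

\medskip\noindent
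{\bf Step 6: there are no such zeros.}
By Step 5, $\mathcal D$ contains a zero at distance $d$ from $i$. Its diameter is less than $d/4$, and it is symmetric about the real axis. So $\mathcal D$ is at distance at least $3d/4$ from $\pm i$. The zeros outside $\mathcal D$ are within $d/2$ of $\pm i$. Hence the function
$$
\Theta(s)=\frac{2(\ga+1)s}{s^2+1}+\sum_{s_l\notin\mathcal D}\frac2{s-s_l}
$$
has its poles at distance at least $d/4$ from $\mathcal D$, with positive residues of sum at most $2M$. On $\mathcal D$ this gives $|\Theta|\le8\ep x$ and $|\Theta'|\le32\ep^2x^2$.

Let $s_j$ be a zero in $\mathcal D$ with the largest imaginary part $v>0$. Since $\Theta$ is real on the real axis, $|\Im\Theta(s_j)|\le32\ep^2x^2v$. Removing the term of $\bar s_j$ from (\ref{equil}) gives
$$
Z:=x+\Theta(s_j)+\sum_{\substack{s_l\in\mathcal D\\ s_l\ne s_j,\bar s_j}}\frac2{s_j-s_l}=\frac1{s_j-s_*}+\frac iv .
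$$
Write $s_j-s_*=t+iv$ with $t$ real. The right side shows that
$$
|Z|^2=\frac{t^2}{v^2(t^2+v^2)}=\frac{\Im Z}v .
$$
Every term of the sum over $\mathcal D$ has imaginary part at most $0$. If the sum is not empty, it contains a zero in the lower half-plane, whose term has imaginary part at most $-2v(x/6r)^2$. Then
$$
|Z|^2\le32\ep^2x^2-\frac{x^2}{18r^2}<0 .
$$
If the sum is empty, then $(1-8\ep)^2x^2\le|Z|^2\le32\ep^2x^2$, which is also false. Therefore $\ep>1/(25r)$.
\epf

\section{Results for the quadrature rule}

We now combine Theorems \ref{t.flow} and \ref{t.nodes} with classical function theory. In this section constants may depend on $\ga$, but never on $n$ or $x$. By Theorem \ref{t.nodes}, all nodes lie in the rectangle
$$
\mathcal R=\{|\Re z|\le1,\ 0\le\Im z\le K\}.
$$

\begin{theorem}\label{t.stable}
Let $\ga>-1$. For all even $n\ge2$ and all $x\ge0$,
$$
|\la_j(x)|\le C\,\frac{\la_j(0)}{|\xi_j|},\qquad\sum_{j=1}^n|\la_j(x)|\le C\log n .
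$$
For $\ga=0$ the first inequality holds with $C=1$.
\end{theorem}
\pf
By symmetry we may take $\xi_j>0$. In the coordinate $\zeta=(1-z)/(1+z)$, the map $\Phi_x$ becomes a univalent self-map $\chi$ of the unit disc with $\chi(0)=0$. Schwarz's lemma and the distortion theorem \cite[Ch.~2]{Dur} give
$$
|\chi(\zeta)|\le|\zeta|,\qquad\left|\frac{\zeta}{\chi}\,\frac{d\chi}{d\zeta}\right|\le\frac{1+|\zeta|}{1-|\zeta|}.
$$
At $z=\xi_j$ these become
$$
\frac{|1-z_j^2|}{1-\xi_j^2}\le\frac{|1+z_j|^2}{(1+\xi_j)^2}\le4+K^2,\qquad
\left|\frac{d\Phi_x}{dz}(\xi_j)\right|\le\frac1{\xi_j}\,\frac{|1-z_j^2|}{1-\xi_j^2}.
$$
Since $|e^{ixz_j}|\le1$, (\ref{weights}) gives the first inequality with $C=(4+K^2)^{\ga+1}$. For $\ga=0$ use instead the Schwarz--Pick bound $|d\Phi_x/dz|\le\Re z_j/\xi_j<1/\xi_j$ at $\xi_j$.

In $[-\frac12,\frac12]$ the classical nodes are at least $1/(Cn)$ apart and their weights are at most $C/n$ \cite[\S8.9, \S15.3]{Sz}. They are symmetric about $0$ and non-zero, so the $m$th positive one is at least $m/(Cn)$. These nodes contribute $O(\log n)$ to the sum. The others contribute $O(1)$, because the $\la_j(0)$ are positive with sum $f(0)$.
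\epf

\begin{theorem}\label{t.error}
Let $\ga>-1$, and let $F$ be analytic in a neighborhood of $\mathcal R$. This holds in particular if $F$ is analytic near the half-strip $|\Re z|\le1$, $\Im z\ge0$. Then there are $C>0$ and $0<q<1$, depending only on $F$ and $\ga$, such that for all even $n\ge2$ and all $x>0$
$$
|E_n(F,x)|\le\min\Big(Cq^n,\ \Big(\frac{Cn}x\Big)^{n+\ga+1}\Big).
$$
The first bound also holds at $x=0$.
\end{theorem}
\pf
By the Bernstein--Walsh theorem \cite[Ch.~IV]{Wal}, there are $q_1<1$ and polynomials of degree at most $2n-1$ which differ from $F$ by at most $Cq_1^n$ on $\mathcal R$. The rule is exact for them, and $\mathcal R$ contains both $[-1,1]$ and the nodes. Theorem \ref{t.stable} therefore gives $|E_n|\le Cq_1^n\log n$, and the first bound follows.

For the second let $\Pi(z)=\prod_j(z-z_j)$. Let $\Gamma$ be the curve at distance $\delta$ from $\mathcal R$, with $\delta$ so small that $F$ is analytic on and inside it. The rule is exact for the polynomial of degree at most $2n-1$ that matches $F$ and its derivative at the nodes. Hermite's remainder formula thus gives
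\begin{gather*}
E_n(F,x)=\int_{-1}^1\Pi(z)^2S(z)(1-z^2)^\ga e^{ixz}dz,\\
S(z)=\frac1{2\pi i}\oint_\Gamma\frac{F(\zeta)\,d\zeta}{\Pi(\zeta)^2(\zeta-z)} .
\end{gather*}
The function $S$ is analytic near $\mathcal R$, and $|S|\le C\delta^{-2n}$ on $\mathcal R$.

Deform $[-1,1]$ into the polygonal path through $-1$, $-1+i$, $1+i$, $1$. The top side contributes at most $C^ne^{-x}\le C^n(M/x)^M$. Consider next a vertical side $z=\pm1+it$, $0\le t\le1$. By Theorem \ref{t.nodes}, half of the nodes lie within $KM/x$ of its lower end. Since $K\ge2$ and $M\ge n$,
$$
|\Pi(z)|^2\le C^n\Big(t+\frac{KM}x\Big)^n\le C^n\Big(\frac{KM}x\Big)^ne^{xt/2}.
$$
Also $|(1-z^2)^\ga e^{ixz}|\le Ct^\ga e^{-xt}$. So each vertical side contributes at most $C^n(M/x)^nx^{-\ga-1}\le C^n(M/x)^M$. As $M=n+\ga+1$, the second bound follows.
\epf

Negative frequencies follow by complex conjugation, with the lower half-strip in place of the upper one. For $\ga=0$, the power $x^{-n-1}$ is the asymptotic order found for fixed $n$ in \cite{ADHW}, \cite{CDHI}. Theorem \ref{t.error} shows that this decay sets in as soon as $x$ exceeds a constant multiple of $n$.

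We have not tried to optimize $K$. We expect that the factor $\log n$ in Theorem \ref{t.stable} can be replaced by a constant, but we have not proved this.

\end{document}
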